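# Rough multilinear singular integrals beyond $L\log L$: Hardy space kernels and the Grafakos–Stefanov condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that multilinear homogeneous singular integrals with angular kernel in $H^1(S^{mn-1})$, and their maximal truncations, are bounded throughout the open Banach range, for every order $m$ and dimension $n$. We also answer the question, raised by Dan and Xue, whether the Grafakos–Stefanov condition suffices for bilinear operators on the line. In the local $L^2$ range it suffices if the logarithmic power exceeds $3/2$, and it does not if the power is below $4/3$. Every Banach triple of exponents is covered by some finite power, but no single power covers them all.

## 1. Introduction

Let $m\ge2$, $n\ge1$ and $d=mn$. Throughout, $\Omega\in L^1(S^{d-1})$ has mean zero with respect to surface measure $\sigma$. Set
$$
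T_\Omega^{\varepsilon,R}(\vec f)(x)=\int_{\varepsilon<|y|<R}\frac{\Omega(y/|y|)}{|y|^d}\prod_{i=1}^m f_i(x-y_i)\,dy,\qquad T^*_\Omega(\vec f)=\sup_{0<\varepsilon<R}|T_\Omega^{\varepsilon,R}(\vec f)|.
$$
For Schwartz inputs, $T_\Omega(\vec f)$ is the limit as $\varepsilon\to0$ and $R\to\infty$. Call $\vec p=(p_0,\dots,p_m)$ *admissible* if $1<p_i<\infty$ and $\sum_{i=0}^m1/p_i=1$, and write $p=p_0'$. Boundedness means boundedness from $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$.

### Previous results

*Size conditions.* Dosidis and Slavíková [DS] treated $\Omega\in L^q$ for $q>1$. Dosidis, Park and Slavíková [DPS] and Haar [Ha] treated $L(\log L)^A$ for certain $A>1$; see also [BS].

For $(m,n)=(2,1)$, Dan and Xue [DX] proved that $T_\Omega$ is bounded for all admissible exponents if the even part of $\Omega$ lies in $H^1(S^1)$. This includes $\Omega\in L\log L$. Their proof rests on uniform bounds for the bilinear Hilbert transform.

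For general $m,n$, the best result I know is that of Cen [Ce]: $T_\Omega^*$ is bounded if $\Omega\in L\log L$, $1<p_i\le\infty$ and $1\le p<\infty$. In the linear theory, Connett [Co] and Ricci and Weiss [RW] reached the strictly larger space $H^1(S^{d-1})$.

*Directional conditions.* Grafakos and Stefanov [GS] introduced the class $G_\beta$, usually written with $\beta=1+\alpha>1$. It is defined by
$$
\|\Omega\|_{G_\beta}=\sup_{|\xi|=1}\int|\Omega(\theta)|\log^\beta\frac{e}{|\theta\cdot\xi|}\,d\sigma(\theta)<\infty .
$$
Bilinear boundedness under this condition is stated as open in [DX]. The known substitutes, for $(m,n)=(2,1)$, require power weights. Dan, Qin and Xue [DQX] use $|\theta\cdot\xi|^{-a}$ with $1/2<a<1$. Dan and Xue [DX] use $|\theta\cdot\xi|^{-1/2}\log^\gamma(1/|\theta\cdot\xi|)$ with $\gamma>\frac32\max(p_1,p_1',p_2,p_2')-1$.

### New results

**Theorem A.** *For all $m\ge2$, $n\ge1$ and admissible $\vec p$,*
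$$
\|T^*_\Omega(\vec f)\|_p\lesssim\|\Omega\|_{H^1(S^{d-1})}\prod_{i=1}^m\|f_i\|_{p_i}.
$$
*For $n\ge2$ the restriction $p>1$ is necessary: if $1<p_i<\infty$ and $\sum_{i=1}^m1/p_i=1$, there is $\Omega\in H^1$ for which $T_\Omega$ is not bounded into $L^1$.*

In the next two theorems, $(m,n)=(2,1)$, $\vec p$ is admissible, and
$$P=\max(p_0',p_1',p_2').$$

**Theorem B.** *If $\beta>\frac34\max(2,P)$, then*
$$
\|T_\Omega^*(f_1,f_2)\|_p\lesssim\|\Omega\|_{G_\beta}\|f_1\|_{p_1}\|f_2\|_{p_2}.
$$

**Theorem C.** *There is an absolute constant $c>0$ such that, whenever $0<\beta<\max(4/3,c\sqrt P)$, some $\Omega\in G_\beta$ makes $T_\Omega$ unbounded.*

By density, the maximal bounds imply that the truncations converge almost everywhere and in $L^p$.

Theorem B removes the power weight from the directional theorem of [DX]. In particular, the weight $|\theta\cdot\xi|^{-a}$ with any $a>0$ suffices for all admissible exponents, as does the weight of [DX] with any $\gamma>0$. We do not determine the exact critical $\beta$. For $P\le2$ it lies in $[4/3,3/2]$.

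We write $e(t)=e^{2\pi it}$ and $h_t$ for the $L^1$-normalized dilate of $h$ by $t$. The Hardy–Littlewood maximal operator is $\mathcal M$. We always put $y_0=0$.

## 2. Reduction to one scale

The scheme is a multilinear version of that in [DR]. Radial averaging is also used in [Ce] to avoid the losses in shifted square function estimates.

Given distinct indices $a,b\in\{0,\dots,m\}$, put $q_a=q_b=2$ and $q_i=\infty$ otherwise. Sequences $F_i=(F_{i,k})_{k\in\mathbb Z}$ are finitely supported in $k$.

**Lemma 1.** *Let $\vec p$ be admissible and $v_0=0$. Uniformly in $v_1,\dots,v_m\in\mathbb R^n$,*
$$
\Big\|\sup_{r>0}\frac1r\int_0^r\prod_{i=1}^m|f_i(\cdot-tv_i)|\,dt\Big\|_p\lesssim\prod_{i=1}^m\|f_i\|_{p_i},\tag{1}
$$
$$
\sum_k\int_0^4\!\!\int\prod_{i=0}^m|F_{i,k}(x-2^{-k}tv_i)|\,dx\,dt\lesssim\prod_{i=0}^m\|F_i\|_{L^{p_i}(\ell^{q_i})}.\tag{2}
$$

*Proof.* By Hölder's inequality, the supremum in (1) is at most $\prod_i(\mathcal M_{v_i}|f_i|^{p_i/p})^{p/p_i}$. Here $\mathcal M_v$ is the one-dimensional maximal operator in direction $v$, which is bounded on $L^p$ uniformly in $v$. This gives (1).

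For (2), write $|F_{i,k}|=G_iu_{i,k}$, where $G_i(x)=\|F_i(x)\|_{\ell^{q_i}}$ and $\|u_i(x)\|_{\ell^{q_i}}\le1$. At any points $x_i$,
$$\prod_iu_{i,k}(x_i)\le u_{a,k}(x_a)^2+u_{b,k}(x_b)^2.$$
For the first term, take $x_a$ as the integration variable and use $\sum_ku_{a,k}^2\le1$. Its contribution is at most
$$
4\int G_a(x)\sup_{r>0}\frac1r\int_0^r\prod_{i\ne a}G_i(x-t(v_i-v_a))\,dt\,dx .
$$
Now apply (1) with the exponents permuted. The second term is treated in the same way. ∎

By the Fefferman–Stein inequality, (2) remains true with $\mathcal MF_{i,k}$ or $\mathcal M\mathcal MF_{i,k}$ on the left.

**Decomposition of the kernel.** Let $\zeta\ge0$ be bounded and supported in some interval $[r_0,10r_0]$, with $\int\zeta(r)\,dr/r=1$. Define
$$
A(y)=\frac{\Omega(y/|y|)}{|y|^d}\zeta(|y|),\qquad K(y)=\int_1^2A_t(y)\frac{dt}t=\frac{\Omega(y/|y|)}{|y|^d}\chi(|y|).
$$
Then $\chi\ge0$ is supported in $[r_0,20r_0]$, and $\sum_k\chi(2^kr)=1$. Let
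$$T_k(\vec f)(x)=\int K(y)\prod_{i=1}^m f_i(x-2^{-k}y_i)\,dy.$$

**Decomposition in frequency.** On $\{\xi_0+\dots+\xi_m=0\}\setminus\{0\}$ we can write
$$
1=\sum_{\pi}\sum_{l\in\mathbb Z}\prod_{i=0}^m\varphi_i^\pi(2^{-l}\xi_i).\tag{3}
$$
Here $\pi$ runs over a finite set, the $\varphi_i^\pi\in C_c^\infty$ are even, and for each $\pi$ at least two of them vanish near $0$.

To see this, take an even bump $\varphi$ equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. The difference $\prod\varphi(\xi_i)-\prod\varphi(2\xi_i)$ telescopes into $m+1$ products, each with one factor vanishing on $|\xi|\le1/2$. Split each other factor using $1=\varphi(8m\xi_i)+(1-\varphi(8m\xi_i))$. The term in which all these factors are low-frequency vanishes when $\sum\xi_i=0$. Summing over dyadic dilates gives (3).

Fix $\pi$. Let $a,b$ be two indices whose symbols vanish near $0$, labelled so that $a\ne0$. Let $S_{i,l}$ be the multiplier with symbol $\varphi_i^\pi(2^{-l}\cdot)$, and put
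$$
B_k^j(F_0,\dots,F_m)=\int K(y)\int\prod_{i=0}^m(S_{i,j+k}F_i)(x-2^{-k}y_i)\,dx\,dy.
$$
Thus $B_k^j(\vec F)=2^{-kn}B_0^j(\vec F(2^{-k}\cdot))$. Let $N_j(\vec p)=N_j^\pi(\vec p)$ be the best constant in
$$
\sum_k|B_k^j(F_{0,k},\dots,F_{m,k})|\le N_j(\vec p)\prod_{i=0}^m\|F_i\|_{L^{p_i}(\ell^{q_i})}.
$$
If $1/p_i=\vartheta/r_i+(1-\vartheta)/s_i$ with $1\le r_i,s_i\le\infty$ and $0<\vartheta<1$, then
$$
N_j(\vec p)\le N_j(\vec r)^\vartheta N_j(\vec s)^{1-\vartheta}.\tag{4}
$$
Indeed, absorb the phases of the summands into $F_{0,k}$, and write each $F_i$ as a scalar function times a fixed function with values in the unit ball of $\ell^{q_i}$. Then apply the multilinear Riesz–Thorin theorem to the scalar functions.

**Lemma 2.** *Suppose that $A$ is supported in a ball of radius $5$ with arbitrary centre $v\in\mathbb R^d$. For admissible $\vec p$,*
$$
\|T_\Omega^*\|\lesssim\|\Omega\|_1+\sum_\pi\sum_{j\ge1}N_j^\pi(\vec p),
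$$
*with a constant independent of $v$ and $\zeta$.*

*Proof.* The function $1_{(\varepsilon,R)}$ differs from a sum of consecutive functions $\chi(2^k\cdot)$ by at most $1_{[\varepsilon,20\varepsilon]}+1_{[R,20R]}$. By polar coordinates and (1), this error contributes $O(\|\Omega\|_1)$ to the norm of $T^*_\Omega$.

It remains to bound $\sup_{k_1\le k_2}|\sum_{k=k_1}^{k_2}T_k(\vec f)|$. We may restrict $k$ to a finite interval and assume $\hat f_i\in C_c^\infty(\mathbb R^n\setminus\{0\})$. By (3), $T_k(\vec f)$ is then a finite sum, over $\pi$ and $j\in\mathbb Z$, of the functions
$$
G_k=S_{0,j+k}T_k(S_{1,j+k}f_1,\dots,S_{m,j+k}f_m).
$$
Fix $\pi$ and $j$. For $i\ge1$, take $F_{i,k}=f_i$ if $q_i=\infty$. If $q_i=2$, take for $F_{i,k}$ a smooth annular projection of $f_i$ with $S_{i,j+k}F_{i,k}=S_{i,j+k}f_i$. The Littlewood–Paley inequality and duality give
$$
\|(G_k)\|_{L^p(\ell^{q_0'})}\lesssim N_j(\vec p)\prod_{i\ge1}\|f_i\|_{p_i}.
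$$
If $q_0=\infty$, this bounds the maximal partial sums directly.

If $q_0=2$, then $\hat G_k$ is supported where $|\xi|\simeq2^{j+k}$. Split $k$ into boundedly many residue classes with well-separated annuli. Within a class, each partial sum is a difference of two smooth low-frequency projections of the full sum, so it is $O(\mathcal M(\sum G_k))$. Since $\|\sum G_k\|_p\lesssim\|(G_k)\|_{L^p(\ell^2)}$, we get the same bound.

Finally we sum over $j\le0$. For such $j$ and $|h|\le10$,
$$|S_{i,j}F(z+h)|+2^{-j}|\nabla S_{i,j}F(z+h)|\lesssim\mathcal MF(z).$$
Since $\int A=0$, we may subtract from $\prod_i S_{i,j}F_i(x-ty_i)$ its value at $y=v$. Hence
$$
|B_0^j(\vec F)|\lesssim2^j\|\Omega\|_1\int_1^2\!\!\int\prod_i\mathcal MF_i(x-tv_i)\,dx\,dt .
$$
Rescaling and (2) give $N_j(\vec p)\lesssim2^j\|\Omega\|_1$, which is summable over $j\le0$. ∎

## 3. Proof of Theorem A

### The estimate

We use the atomic description of $H^1$ [CW]. A mean-zero $\Omega\in H^1$ is a sum of multiples of atoms, with coefficients of $\ell^1$ norm $O(\|\Omega\|_{H^1})$. An atom has mean zero, is supported in a cap $|\theta-\theta^0|\le\rho$ with $0<\rho\le2$, and is bounded by $\rho^{1-d}$.

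By sublinearity, we may assume that $\Omega$ is an atom. Choose a radial cutoff matching the width of the cap:
$$
\zeta(r)=\rho^{-1}1_{[0,\rho]}(\log(\rho r)).
$$
Then $|A|\le1$, and $A$ is supported in the ball of radius $5$ about $v=\theta^0/\rho$. These two properties are all we use, and our estimates are uniform in $v$.

Let $j\ge1$ and $H_i=S_{i,j}F_i$. We have
$$
B_0^j(\vec F)=\int_1^2\!\!\int A(y)\int\prod_{i=0}^mH_i(x-ty_i)\,dx\,dy\,\frac{dt}t .\tag{5}
$$
Integrating in $y$ first bounds this by $C\int_1^2\int\prod_i\mathcal MH_i(x-tv_i)\,dx\,dt$. Since $|H_i|\lesssim\mathcal MF_i$, (2) gives
$$
N_j(\vec s)\lesssim1\quad\text{for every admissible }\vec s.\tag{6}
$$

To obtain decay, freeze all variables $y_i$ except $y_a$, and call the resulting slice of $A$ $g(y_a)$. For a unit vector $\omega\in\mathbb R^n$, the function $s\mapsto\hat g(s\omega)$ is the Fourier transform of a one-dimensional marginal of $g$. That marginal is bounded and supported in an interval of length $10$. Plancherel's theorem therefore gives
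$$
\int_1^2|\hat g(t\xi)|^2dt\le\frac1{|\xi|}\int_{\mathbb R}|\hat g(s\xi/|\xi|)|^2ds\lesssim|\xi|^{-1}.
$$
As $\hat H_a$ is supported where $|\xi|\simeq2^j$, it follows that
$$\int_1^2\|g_t*H_a\|_2^2\,dt\lesssim2^{-j}\|F_a\|_2^2.$$

In (5), integrate in $y_a$, apply Hölder's inequality in $x$, and apply Cauchy–Schwarz in $t$. The frozen variables range over a set of measure $O(1)$. Thus
$$
|B_0^j(\vec F)|\lesssim2^{-j/2}\|F_a\|_2\|F_b\|_2\prod_{i\ne a,b}\|F_i\|_\infty .
$$
Rescaling and Cauchy–Schwarz in $k$ give $N_j(\vec q)\lesssim2^{-j/2}$.

For small $\vartheta>0$, the tuple $\vec s$ defined by $1/p_i=\vartheta/q_i+(1-\vartheta)/s_i$ is admissible. By (4) and (6), $N_j(\vec p)\lesssim2^{-\vartheta j/2}$. Lemma 2 proves the estimate.

### Failure at $p=1$

Let $n\ge2$, let $N$ be large, and put $L=100\cdot4^N$. Write $y_{1,2}$ for the second coordinate of $y_1$, and set
$$
A(y)=e(y_{1,2})\prod_{i=1}^m1_{[0,1]^n}(y_i-L\mathbf e_1),\qquad\Omega(\theta)=\int_0^\infty A(r\theta)r^{d-1}dr .
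$$
Then $\Omega$ is a bounded multiple of an atom of radius $O(1/L)$, and the kernel of $T_\Omega$ is $\int_0^\infty A_t\,dt/t$.

Take $f_2=\dots=f_m=1_{[-2,2]^n}$ and $f_1(x)=f_2(x)\sum_{k=1}^Ne(4^kx_2)$. By lacunarity, $\prod\|f_i\|_{p_i}\lesssim\sqrt N$. For $90\le x_1\le L/2$ and $x_2,\dots,x_n\in[0,1]$,
$$
T_\Omega(\vec f)(x)=\sum_{k=1}^Ne(4^kx_2)\int_0^1h(t,x_1-tL)^m\int_0^1e((1-4^kt)u)\,du\,\frac{dt}t .
$$
Here $h(t,z)=\int_0^11_{[-2,2]}(z-tu)\,du$, so $1_{[-1,1]}\le h(t,\cdot)\le1_{[-3,3]}$.

If $|4^kx_1/L-1|\le1/20$, then $|1-4^kt|\le0.08$ on the support of the integrand. The $k$th coefficient then has real part $\gtrsim1/x_1$, so $\int_0^1|T_\Omega(\vec f)|\,dx_2\gtrsim1/x_1$. These $N$ ranges of $x_1$ are disjoint, and hence $\|T_\Omega(\vec f)\|_1\gtrsim N$.

The operator norm is thus $\gtrsim\sqrt N$, while $\|\Omega\|_{H^1}\lesssim1$. The uniform boundedness principle gives a single kernel in $H^1$ with unbounded operator. ∎

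## 4. Proof of Theorem B

From now on $(m,n)=(2,1)$. Let $\Pi=\{x\in\mathbb R^3:x_0+x_1+x_2=0\}$.

### An incidence bound

The next lemma is an unbalanced, approximate form of the four-pencil bound of Roche-Newton and Warren [RNW]. The proof uses Solymosi's idea of counting neighbouring elements [So].

**Lemma 3.** *Let $\Delta>0$ be sufficiently small. Let $X_0,X_1,X_2\subset\{\Delta\le|x|\le1\}$ be $\Delta$-separated sets of reals, and take $M\ge1$ lines through $0$ in $\Pi$. The number $E$ of points of $X_0\times X_1\times X_2$ within $10\Delta^6$ of their union satisfies*
$$
E\lesssim(|X_0||X_1||X_2|)^{1/2}M^{1/3}.
$$

*Proof.* By symmetry, assume $1\le|X_1|\le|X_2|$. Call $(x,y)$ an edge if some $(x,y,z)$ is counted. The third coordinate $z(x,y)=-x-y+O(\Delta^6)$ is then unique. The slopes of the lines give a set $\Theta$ of at most $M$ numbers, and to each edge we can assign $\tau(x,y)\in\Theta$ with $\tau(x,y)=x/y+O(\Delta^4)$.

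Let $W$ count the triples $(x,y,y')$ for which $(x,y)$ and $(x,y')$ are edges. By Cauchy–Schwarz, $E^2\le|X_0|W$.

For an integer $r\ge1$, divide $X_2$ and $\Theta$ into at most $r$ blocks of consecutive elements each, of sizes at most $\lceil|X_2|/r\rceil$ and $\lceil M/r\rceil$ respectively. Fix $(y,y')$ and list the corresponding $x$ in increasing order. By separation, both $z=z(x,y)$ and $\tau=\tau(x,y')$ are strictly monotone along this list. So all but at most $2r$ of the $x$ have a successor $\tilde x$ whose values $\tilde z,\tilde\tau$ lie in the same blocks as $z,\tau$.

Since $\tilde z\ne z$ and $\tilde\tau\ne\tau$, there are at most $|X_2|^2M^2/r^2$ possible quadruples $(z,\tilde z,\tau,\tilde\tau)$ in total. Each determines $(x,y,y')$. Indeed, $\tilde x-x\ge\Delta$ gives
$$
\frac{\tilde\tau-\tau}{z-\tilde z}=\frac1{y'}+O(\Delta^3),
$$
and the reciprocals of $X_1$ are $\Delta$-separated, so $y'$ is determined. Then $x=\tau y'+O(\Delta^4)$ and $y=-x-z+O(\Delta^6)$ are determined too. Therefore
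$$
W\le2r|X_1|^2+|X_2|^2M^2r^{-2}.
$$
Taking $r=\lceil(|X_2|M/|X_1|)^{2/3}\rceil$ gives
$$W\lesssim|X_1|^{4/3}|X_2|^{2/3}M^{2/3}\le|X_1||X_2|M^{2/3}.\qquad∎$$

### The single-scale estimate

Normalize $\|\Omega\|_{G_\beta}=1$ and put $d\mu=|\Omega|\,d\sigma$. We use only the following consequence of the hypothesis:
$$
\mu(I)\lesssim\log^{-\beta}(e+1/|I|)\quad\text{for all arcs }I.\tag{7}
$$
In Section 2, choose a fixed $\zeta\in C_c^\infty(1,2)$. Then $\chi\in C_c^\infty(1,4)$.

**Proposition 4.** *For $\eta>0$ and $j\ge1$,*
$$
|B_0^j(F_0,F_1,F_2)|\lesssim_{\beta,\eta}j^{-2\beta/3+4\eta}\prod_{i=0}^2\|F_i\|_2 .
$$

*Proof.* **Step 1: a positive form.** Choose $\lambda=C2^j$ so that the Fourier transforms of $H_i=S_{i,j}F_i$ are supported in $(-\lambda,\lambda)$. Put $g_i(x)=\lambda^{1/2}|\hat H_i(\lambda x)|$, and normalize so that $\|g_i\|_2\le1$. The function $g_a$ vanishes on a fixed interval $(-c,c)$.

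Let $\kappa$ be the Fourier transform of $\chi(t)/t$, a Schwartz function. Polar coordinates and Fourier inversion give
$$
|B_0^j(\vec F)|\le\int_{S^1}\Big[\lambda^{1/2}\int_\Pi|\kappa(\lambda(\theta_1x_1+\theta_2x_2))|\prod_ig_i(x_i)\,dx_1dx_2\Big]d\mu(\theta).
$$
For arbitrary $g_i\ge0$, the bracket is $O(\prod\|g_i\|_2)$. If $|\theta_2|\ge1/2$, this follows by applying Cauchy–Schwarz to $g_0g_2$ and $\lambda^{1/2}|\kappa|g_1$. Otherwise exchange the indices $1$ and $2$. In particular, we may assume that $j$ is large.

Let $Q_\theta(\vec g)$ be the bracket with integration restricted to
$$
\Sigma_\theta=\{x\in\Pi\cap(-1,1)^3:|x|\ge c,\ |\theta_1x_1+\theta_2x_2|\le\lambda^{-3/4}\}.
$$
By the decay of $\kappa$, this restriction costs $O(\lambda^{-1})$. For all nonnegative functions we still have
$$
Q_\theta(\vec g)\lesssim\prod_i\|g_i\|_2.\tag{8}
$$
The set $\Sigma_\theta$ lies within $\lambda^{-1/2}$ of the line $\ell_\theta=\mathbb R\omega$, where $\omega=(\theta_1-\theta_2,\theta_2,-\theta_1)$.

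Fix an integer $S>6\beta/\eta$, and define dyadic scales
$$
\delta_0=2^{-\lfloor6^{-S-2}j\rfloor},\qquad\delta_{s+1}=\delta_s^6\quad(0\le s<S).
$$
Then $\log(1/\delta_0)\simeq j$ and $\delta_S\ge2^{-j/36}$.

By (7) and (8), the directions with $\min_i|\omega_i|<\delta_0^{1/2}$ contribute $O(j^{-\beta})$. We discard them. For the remaining $\theta$, every coordinate of every point of $\Sigma_\theta$ has modulus at least $2\delta_0$.

**Step 2: removing light intervals.** Call a dyadic interval $I$ of length $\delta_S$ *heavy* for $g_i$ if $\|g_i\|_{L^2(I)}\ge j^{-\beta}$, and *light* otherwise. Each $g_i$ has at most $j^{2\beta}$ heavy intervals.

Since $|\omega_i|\delta_S\ge\lambda^{-1/2}$, the set $\Sigma_\theta$ is covered by the boxes $U_{0,l}\times U_{1,l}\times U_{2,l}$, $l\in\mathbb Z$, where $U_{i,l}=\omega_i\delta_S[l-1,l+2]$. For each $i$, these intervals have bounded overlap and length $O(\delta_S)$. By (8),
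$$
Q_\theta(\vec g)\lesssim\sum_l\prod_i\|g_i\|_{L^2(U_{i,l})}.
$$
If one $g_i$ is replaced by its restriction to the light intervals, Cauchy–Schwarz on the other two factors bounds this by $O(j^{-\beta})$. We may therefore assume that each $g_i$ is supported on its heavy intervals.

**Step 3: finding a separated scale.** For a heavy interval $I$ of $g_i$, let $n_s(I)$ be the number of heavy intervals of $g_i$ in the dyadic $\delta_s$-interval containing $I$. Then
$$j^{2\beta}\ge n_0(I)\ge\dots\ge n_S(I)=1.$$
Call $s<S$ *bad* for $I$ if $n_s(I)>j^\eta n_{s+1}(I)$. At most $2\beta/\eta$ indices are bad for $I$.

Sort the heavy intervals by their sets of bad indices. This splits each $g_i$ into at most $2^S$ parts. Since $S>6\beta/\eta$, any triple of parts has an index $s$ that is bad for none of them. Fix such a triple and index, and put $\Delta=\delta_s$ and $\delta=\Delta^6$.

Each dyadic $\Delta$-interval contains at most $j^\eta$ dyadic $\delta$-intervals meeting a given part, because each of these contains at least the fraction $j^{-\eta}$ of its heavy intervals. Split according to the parity of the $\Delta$-interval and the rank of the $\delta$-interval within it. This yields at most $2j^\eta$ pieces, each supported on $\delta$-intervals with $\Delta$-separated centres.

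The $L^2$ norm on each such interval lies in $[j^{-\beta},1]$. A further splitting into $O(\log j)$ pieces makes these norms equal up to a factor $2$.

We are left with $O(j^{4\eta})$ triples, again denoted $\vec g$, of the following kind. The function $g_i$ is supported on $\delta$-intervals whose centres form a $\Delta$-separated set $X_i$, and its norm on each is at most $2|X_i|^{-1/2}$. By Step 1, centres of modulus less than $\Delta$ may be deleted.

**Step 4: counting.** Partition $S^1$ into arcs $J$ with lengths in $[\delta/2,\delta]$ and centres $\theta_J$. Let $E_J$ count the points of $X_0\times X_1\times X_2$ whose $\delta$-cube meets $\Sigma_\theta$ for some $\theta\in J$. Applying (8) on each cube gives
$$
Q_\theta(\vec g)\lesssim E_J(|X_0||X_1||X_2|)^{-1/2}\qquad(\theta\in J).
$$
A point counted by $E_J$ lies within $10\delta$ of $\ell_{\theta_J}$ and has norm at least $c/2$. Hence it is counted for only $O(1)$ arcs.

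There are $O(1/w)$ arcs with $w<\mu(J)\le2w$. By Lemma 3, their total contribution to $\int Q_\theta(\vec g)\,d\mu$ is $O(w\cdot w^{-1/3})$. By (7), only $w\lesssim j^{-\beta}$ occur. Summing over dyadic $w$ gives $O(j^{-2\beta/3})$ for each of the $O(j^{4\eta})$ triples. ∎

### Summation

Put $\epsilon_j=j^{-2\beta/3+4\eta}$. We first localize Proposition 4.

Suppose that $F_i$ is supported in $[z_i,z_i+1]$ with $z_i\in\mathbb Z$, and let $D(z)=\max_{i,l}|z_i-z_l|$. If $D(z)\ge20$ and $|y|\le4$, then for every $x$ one of the points $x-y_i$ is at distance at least $D(z)/10$ from the support of $F_i$. At that point, $|S_{i,j}F_i|\lesssim2^{-j}D(z)^{-10}\|F_i\|_2$. Cauchy–Schwarz handles the other two factors.

Using Proposition 4 when $D(z)<20$, we obtain for arbitrary $F_i$
$$
|B_0^j(\vec F)|\lesssim\epsilon_j\sum_{z\in\mathbb Z^3}(1+D(z))^{-10}\prod_i\|F_i\|_{L^2[z_i,z_i+1]}\lesssim\epsilon_j\int\prod_i(w*|F_i|^2)^{1/2},
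$$
where $w(x)=(1+|x|)^{-2}$.

For $2<r<\infty$, the map $(F_k)\mapsto((w_{2^{-k}}*|F_k|^2)^{1/2})$ is bounded on $L^r(\ell^\infty)$ by the maximal theorem on $L^{r/2}$. It is bounded on $L^r(\ell^2)$ by duality and the maximal theorem on $L^{(r/2)'}$. Rescaling and Hölder's inequality give
$$
N_j(\vec r)\lesssim\epsilon_j\quad\text{for admissible }\vec r\text{ with all }r_i>2.\tag{9}
$$
If $P<2$, then (9) applies to $\vec p$. It is summable for $\beta>3/2$ and small $\eta$, so Lemma 2 finishes the proof.

Now let $P=p_i'\ge2$. Polar coordinates and (2), with $v=\theta$, give $N_j(\vec s)\lesssim1$ for all admissible $\vec s$. Fix $0<\vartheta<2/P$, and set
$$
\frac1{r_i}=\frac12-\varepsilon,\qquad\frac1{r_l}=\Big(\frac12+\varepsilon\Big)\frac P{p_l}\quad(l\ne i).
$$
For small $\varepsilon>0$, (9) applies to $\vec r$, and $\vartheta/r_l<1/p_l$ for all three indices. The tuple $\vec s$ in (4) is therefore admissible, and $N_j(\vec p)\lesssim\epsilon_j^\vartheta$.

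If $\beta>3P/4$, this is summable for $\vartheta$ close to $2/P$ and $\eta$ small. Lemma 2 proves Theorem B. ∎

## 5. Proof of Theorem C

Fix $\vec p$ and $\beta>0$, and suppose that $T_\Omega$ is bounded for every mean-zero $\Omega\in G_\beta$. By the uniform boundedness principle,
$$\|T_\Omega\|\lesssim\|\Omega\|_{G_\beta}.\tag{10}$$
We show that $\beta\ge4/3$ and $\beta\ge c\sqrt P$. The use of kernels concentrated on many thin arcs follows the linear counterexamples in the plane in [GHR] and [Ho].

For a finite sum $g(x)=\sum c(\xi)e(\xi x)$ with real frequencies, let $\|g\|_{(r)}^r$ be the mean value of $|g|^r$ over $\mathbb R$.

**Lemma 5.** *Assume (10), fix $C_0$, and let $M$ be large. Let $g_i=\sum_{\xi\in X_i}c_i(\xi)e(\xi\,\cdot)$ for $i=0,1,2$, and put $Z=\Pi\cap(X_0\times X_1\times X_2)$. Suppose that $0\notin Z$ and $|Z|\le M^{C_0}$.*

*Let $\ell_1,\dots,\ell_M\subset\Pi$ be lines through $0$. Suppose that each makes an angle at least $M^{-C_0}$ with every other one, and with every point of $Z$ not on it. Then*
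$$
\sum_{k=1}^M\Big|\sum_{\xi\in Z\cap\ell_k}\prod_ic_i(\xi_i)\Big|\lesssim_{C_0}M^{1-1/\beta}(\log M)^\beta\prod_i\|g_i\|_{(p_i)}.\tag{11}
$$

*Proof.* Identify $\Pi$ with the $(\xi_1,\xi_2)$-plane, which distorts angles by bounded factors. Put $J=M^{1/\beta}$ and $\delta=e^{-J}$. Let $s$ denote arc length measured from a unit normal to $\ell_k$, and set
$$
\Omega_k=\frac{1_{|s|<\delta^2}}{2\delta^2}-\frac{1_{|s|<\delta}}{2\delta}.
$$
For bounded $\Omega$, the multiplier of $T_\Omega$ is
$$
\mathfrak m_\Omega(\xi)=\int\Omega(\theta)\Big(\log\frac{|\xi|}{|\theta\cdot\xi|}-\frac{i\pi}2\operatorname{sgn}(\theta\cdot\xi)\Big)d\sigma(\theta);
$$
see [DX, Lemma 2.1]. It is bounded, and continuous away from $0$. On $\ell_k\setminus\{0\}$ we have $\mathfrak m_{\Omega_k}=J+O(\delta^2)$. At points of $Z\setminus\ell_k$, cancellation gives $\mathfrak m_{\Omega_k}=O(\delta M^{C_0})$.

Let $S_k$ be the inner sum in (11). Put $\Omega=\sum\varepsilon_k\Omega_k$, where $|\varepsilon_k|=1$ and $\varepsilon_kS_k=|S_k|$. For any direction $\xi$, the nearest line contributes $O(J^\beta)$ to the integral defining $\|\Omega\|_{G_\beta}$. Each other line contributes $O(\log^\beta M)$. Thus $\|\Omega\|_{G_\beta}\lesssim M\log^\beta M$.

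Test (10) on $f_i(x)=g_i(x)\exp(-\pi x^2/(p_iR^2))$ and let $R\to\infty$. Then $R^{-1/p_i}\|f_i\|_{p_i}\to\|g_i\|_{(p_i)}$. By dominated convergence on the Fourier side,
$$
\frac1R\int f_0\,T_\Omega(f_1,f_2)\longrightarrow\sum_{\xi\in Z}\mathfrak m_\Omega(\xi_1,\xi_2)\prod_ic_i(\xi_i).
$$
Since $|c_i|\le\|g_i\|_{(p_i)}$, this limit equals
$$J\sum_k|S_k|+O\Big(\delta M^{2C_0+1}\prod_i\|g_i\|_{(p_i)}\Big).$$
The error is negligible. Dividing by $J$ gives (11). ∎

### The bound $\beta\ge4/3$

Let $N$ be a large power of $2$. Take Rudin–Shapiro polynomials $g_1,g_2$ with frequencies $1,\dots,N$, and $g_0$ with frequencies $-2N,\dots,-1$. Their coefficients are $\pm1$, and their sup norms are $O(\sqrt N)$.

Use the lines through $(-u-v,u,v)$, where $u,v\in(N/2,N]$ are coprime integers. There are $M\simeq N^2$ of them, and all the relevant angles are $\gtrsim N^{-2}$. Each line contains exactly one point of $Z$. So (11) gives
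$$
M\lesssim M^{1-1/\beta}(\log M)^\beta M^{3/4},
$$
which forces $\beta\ge4/3$.

### The bound $\beta\ge c\sqrt P$

By the preceding bound, we may assume that $P$ exceeds a large absolute constant. Lemma 5 is symmetric in the three indices, so we may also assume $P=p_0'$. Put $L=\lfloor\sqrt P\rfloor$. Below, $C$ denotes absolute constants.

**Arithmetic input.** We use the number fields behind the disproof of the real sum-product conjecture by Bloom, Sawin, Schildkraut and Zhelezov. By a theorem of Martinet, there are totally real fields of arbitrarily large degree $\nu$ with discriminant at most $C^\nu$ [BSSZ, Theorem 3.2].

Embed the ring of integers $\mathcal O$ in $\mathbb R^\nu$, with coordinatewise multiplication. Let $\mathcal U(Y)$ be the set of units $u$ with $|\log|u_i||\le Y$ for all $i$. By [BSSZ, Lemmas 3.1, 3.3 and 3.5], for $Y,D\ge1$,
$$
C^{-\nu}Y^{\nu-1}\le|\mathcal U(Y)|\le C^\nu Y^{\nu-1},\qquad|\mathcal O\cap[-D,D]^\nu|\le(2D+1)^\nu.\tag{12}
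$$
We will let $\nu\to\infty$ with $L$ fixed.

Fix an absolute $Y_0\ge1$ such that $\Theta=\mathcal U(Y_0)$ has cardinality $M$ with $e^\nu\le M\le C^\nu$. By (12), $|\mathcal U(2LY_0)|\le C^\nu|\mathcal U(LY_0)|$. So there is an integer $l\in[L,2L)$ for which
$$
B=\mathcal U(lY_0)\quad\text{and}\quad B'=\mathcal U((l+1)Y_0)\supset\Theta B
$$
satisfy $|B'|\le e^{C\nu/L}|B|$.

Let $\mathbb T=\mathbb R^\nu/\mathcal O^\vee$, where $\mathcal O^\vee$ is the dual lattice, and give $\mathbb T$ its Haar probability measure. Its characters are $e(\alpha\cdot z)$ with $\alpha\in\mathcal O$. Multiplication by a nonzero element of $\mathcal O$ is a measure-preserving endomorphism of $\mathbb T$.

The lattice $\mathcal O^\vee$ is the inverse different, so its nonzero elements have field norm at least $C^{-\nu}$ in modulus. Thus, for $r$ below an absolute constant, the cube $Q_r=[-r,r]^\nu$ embeds in $\mathbb T$, with measure at most $(Cr)^\nu$.

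**An almost invariant set.** Put $r=e^{-L}$, $V=Q_r$ and $V'=Q_{(1+1/L)r}$. Define
$$
\Gamma=\frac{|B'||V'|}{|B||V|}\le e^{C\nu/L},\qquad\kappa=(1-1/L)^\nu\ge e^{-2\nu/L}.
$$
Since $L$ is large,
$$|B|^2|Q_{2r}|\le(CL^2e^{-L})^\nu\le\frac{\kappa^3}{16\Gamma^2}\le\frac12.$$
We can therefore choose an integer $N$ such that $\gamma=N|B||V|$ satisfies
$$
\frac{\kappa^3}{16\Gamma^2}\le\gamma\le\frac{\kappa^3}{8\Gamma^2}.
$$
For $z_1,\dots,z_N\in\mathbb T$, set
$$
E=\bigcup_{k\le N}\bigcup_{b\in B}b(z_k+V),\qquad E'=\bigcup_{k\le N}\bigcup_{b\in B'}b(z_k+V').
$$
Always $|E'|\le\Gamma\gamma$.

Choose the $z_k$ independently and uniformly. The sets $b^{-1}t-V$, $b\in B$, are disjoint unless $(b^{-1}-\tilde b^{-1})t\in Q_{2r}$ for some $b\ne\tilde b$. These exceptional $t$ have measure at most $|B|^2|Q_{2r}|\le1/2$. Every other $t$ belongs to $E$ with probability $1-(1-|B||V|)^N\ge\gamma/2$. Hence we can fix the $z_k$ so that $|E|\ge\gamma/4$.

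Let $s=re^{-2LY_0}/(2L)$ and $U=Q_s$. For $b\in B'$ we have $b^{-1}(U+U)\subset Q_{r/L}$. Consequently,
$$
uE+U+U\subset E'\qquad(u\in\Theta).\tag{13}
$$

**The test functions.** Put $D=L/s\le e^{CL}$. Let $\Phi$ be the density on $\mathbb T$ of the image of the probability measure
$$\prod_{i=1}^\nu D\Big(\frac{\sin\pi Dz_i}{\pi Dz_i}\Big)^2dz.$$
It is a nonnegative trigonometric polynomial with coefficients $\prod_i(1-|\alpha_i|/D)_+$. We have $\int\Phi=1$ and $\int_U\Phi\ge\kappa$. By (12), $\|\Phi\|_\infty\le e^{CL\nu}$, and so $\|\Phi\|_{p_0}\le e^{CL\nu/P}$.

Put
$$G_0=\Phi,\qquad G_1=\Phi*1_{E'},\qquad G_2=G_1-|E'|.$$
Then $0\le G_1\le1$, $|G_2|\le1$, and $G_2$ has mean zero. By (13), $G_1\ge\kappa$ on $uE+U$ for every $u\in\Theta$, including $u=1$. For $u\in\Theta$, define
$$
I_u=\iint_{\mathbb T^2}G_0(z)G_1(z+t)G_2(z+ut)\,dz\,dt .
$$
The constant subtracted in $G_2$ contributes $-|E'|^2$. The remaining integrand is nonnegative, and we restrict it to $z\in U$, $t\in E$. This gives
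$$
I_u\ge\kappa^3|E|-|E'|^2\ge\frac{\kappa^3\gamma}4-\Gamma^2\gamma^2\ge\frac{\kappa^6}{128\Gamma^2}\gtrsim e^{-C\nu/L}.\tag{14}
$$

**Return to the line.** Identify the field with a subfield of $\mathbb R$ through its first embedding, and let $g_i(x)=G_i(x,0,\dots,0)$. That embedding is injective, so the line $\mathbb R\mathbf e_1$ is equidistributed in $\mathbb T$. Thus $g_i$ has the same coefficients as $G_i$, and $\|g_i\|_{(p_i)}=\|G_i\|_{p_i}$.

Expanding in Fourier series shows that $I_u$ is the inner sum in (11) for the line
$$\ell_u=\{\xi\in\Pi:\xi_1+u\xi_2=0\}.$$

We check the hypotheses of Lemma 5. We have $0\notin Z$ because $G_2$ has mean zero, and $|Z|\le e^{CL\nu}$ by (12). A nonzero element of $\mathcal O$ whose conjugates are all at most $e^{CL}$ in modulus has modulus at least $e^{-CL\nu}$, since its norm is a nonzero integer. Applying this to $u-u'$ and to $\xi_1+u\xi_2$ gives the angle conditions with $C_0=O(L)$.

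Now (11) and (14) yield
$$
Me^{-C\nu/L}\lesssim M^{1-1/\beta}(\log M)^\beta e^{CL\nu/P},
$$
with an implied constant independent of $\nu$. Since $M\ge e^\nu$, letting $\nu\to\infty$ gives
$$
\frac1\beta\le C\Big(\frac1L+\frac LP\Big)\le\frac C{\sqrt P}.
$$
This proves Theorem C. ∎
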